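\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\cB}{{\mathcal B}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\BB}{{\mathbb B}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\sa}{{\mathsf a}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Critical Spaces Without Maximal Regularity]{Critical Spaces for Quasilinear Parabolic Evolution Equations Without Maximal Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35K59, 35K90, 47D06, 35B44}
\keywords{Quasilinear parabolic equations, critical spaces, analytic semigroups, evolution operators, rough initial data}

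\begin{abstract}
We show that the equation $\dot u+A(u)u=F(u)$ is locally well-posed in critical spaces as soon as $-A(u_0)$ generates an analytic semigroup. Maximal regularity is not assumed, although $A$ is Lipschitz continuous only on the critical space itself. This space may be any interpolation space of the critical exponent, and for real interpolation spaces the solution still lies in the weighted maximal regularity class. The method also applies to initial values at which $A$ is not defined. In this way we solve normally elliptic quasilinear systems with data in $VMO(\RR^n)$.
\end{abstract}

\maketitle

\section{Introduction}
Let $X_1$ be a Banach space which is densely embedded in a Banach space $X_0$, and consider the problem
\begin{equation}\label{qp}
\dot u+A(u)u=F(u),\quad t>0,\qquad u(0)=u_1.
\end{equation}
Two methods are in use to solve \eqref{qp} for initial values of critical regularity, and each has its price.

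The first one is based on maximal regularity. The basic theorem of Pr\"uss, Simonett and Wilke \cite[Theorem 1.2]{PSW}, first obtained in \cite{PW}, gives local well-posedness in $(X_0,X_1)_{\mu-1/p,p}$. It allows $A$ to be Lipschitz continuous on this very space, but it requires maximal $L_p$-regularity of $A(u_0)$ and a structural condition {\bf (S)}, which includes the UMD property of $X_0$. Hyt\"onen, van Neerven, Veraar and Weis \cite[Theorem 18.2.6]{HNVW} removed {\bf (S)} and kept maximal regularity. For continuous maximal regularity see LeCrone and Simonett \cite{LS}.

The second one is based on evolution operators, see Amann \cite[Theorem 12.1]{Am93} and Matioc and Walker \cite{MW}. It was extended to the critical case by Matioc, Roberti and Walker \cite{MRW}. Here analytic semigroups suffice. But $A$ has to be Lipschitz continuous on an interpolation space of \emph{strictly smaller} exponent than that of the data, and $F$ has to take values in an interpolation space of positive exponent.

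In this paper we prove that neither price has to be paid. We show that
\begin{enumerate}
\item the solution in \cite[Theorem 1.2]{PSW} exists and is unique, in the same class, if {\bf (S)} is dropped and maximal regularity is replaced by generation of an analytic semigroup;
\item the trace space may be replaced by any semigroup invariant space $E$ of the same exponent;
\item the existence proof extends to initial values outside the domain of $A$.
\end{enumerate}

We now state the main result. Let $|\cdot|_j$ be the norm of $X_j$, where we may assume $|\cdot|_0\le|\cdot|_1$. The real interpolation spaces are denoted by $X_{\sigma,q}=(X_0,X_1)_{\sigma,q}$, with norm $|\cdot|_{\sigma,q}$. By $\cH(X_1,X_0)$ we mean the set of all $B\in\cB(X_1,X_0)$ such that $-B$, with domain $X_1$, generates an analytic $C_0$-semigroup in $X_0$. For real spaces, spectral conditions refer to the complexification. Fix $0<\theta<\beta<1$ and a Banach space $E$ with the following property.

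\medskip\noindent
{\bf (E)} $X_{\theta,1}\hookrightarrow E\hookrightarrow X_{\theta,\infty}$, and $\sup_{0<t\le1}|e^{-tA_\#}|_{\cB(E)}<\infty$ for some $A_\#\in\cH(X_1,X_0)$.

\medskip\noindent
Let $\mathring E$ be the closure of $X_1$ in $E$, and let $V\subset E$ be open. The hypotheses on the nonlinearities are these.

\medskip\noindent
{\bf (H1)} $A:V\to\cB(X_1,X_0)$ is locally Lipschitz continuous.

\medskip\noindent
{\bf (H2)} $F:V\cap X_{\beta,1}\to X_0$, and each point of $V$ has a neighborhood $W$ in $E$ with
$$|F(v)-F(\bar v)|_0\le C\sum_{j=1}^m\big(1+|v|_{\beta,1}^{\rho_j}+|\bar v|_{\beta,1}^{\rho_j}\big)|v-\bar v|_{Y_j},\quad v,\bar v\in W\cap X_{\beta,1}.$$
Here $\rho_j\ge0$ and $\beta_j\in[\theta,\beta]$, and $Y_j=X_{\beta_j,1}$ if $\beta_j>\theta$, while $Y_j=E$ if $\beta_j=\theta$.

\medskip\noindent
{\bf (H3)} $\rho_j(\beta-\theta)+\beta_j\le1$ for $j=1,\dots,m$.

\medskip\noindent
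As usual, $f\in L_{p,\mu}$ means $t^{1-\mu}f\in L_p$, and
$$\EE_{1,\mu}(a)=H^1_{p,\mu}((0,a);X_0)\cap L_{p,\mu}((0,a);X_1).$$

\begin{theorem}\label{main}
Assume {\bf (E)}, {\bf (H1)}, {\bf (H2)}, {\bf (H3)}, and let $u_0\in V\cap\mathring E$ be such that $A(u_0)\in\cH(X_1,X_0)$. Then there are $a,\eps,C>0$ such that for each $u_1\in\bar B_E(u_0,\eps)$ problem \eqref{qp} has a solution
$$u(\cdot,u_1)\in C([0,a];X_0)\cap C^1((0,a];X_0)\cap C((0,a];X_1)$$
with values in $V$, and the following assertions hold.
\begin{enumerate}
\item[{\bf (i)}] $|u(t,u_1)-u(t,u_2)|_E\le C|u_1-u_2|_E$ for $t\in[0,a]$ and $u_1,u_2\in\bar B_E(u_0,\eps)$.
\item[{\bf (ii)}] If $u_1\in\mathring E$, then $u(\cdot,u_1)\in C([0,a];V)$. It is the only solution in
$$C([0,b];V)\cap H^1_{p,loc}((0,b];X_0)\cap L_{p,loc}((0,b];X_1),$$
for any $b\in(0,a]$ and any $p<\infty$ with $1-1/p\ge\theta$ and $X_{1-1/p,p}\hookrightarrow E$.
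\item[{\bf (iii)}] If $E=X_{\theta,p}$ with $1\le p<\infty$, and $\mu=\theta+1/p$, then $u(\cdot,u_1)\in\EE_{1,\mu}(a)$. The map $u_1\mapsto u(\cdot,u_1)\in\EE_{1,\mu}(a)$ is H\"older continuous of every order less than one.
\item[{\bf (iv)}] If, in {\bf (iii)}, $\mu\le1$ and $A(u_0)$ has maximal $L_p$-regularity, then $a$ and $\eps$ can be chosen such that this map is Lipschitz continuous.
\end{enumerate}
\end{theorem}

\begin{remarks}
{\bf (a)} For $E=X_{\mu-1/p,p}$ the hypotheses of \cite[Theorem 1.2]{PSW} imply ours. Indeed, $X_{\sigma,1}$ embeds into the complex interpolation space of exponent $\sigma$, which is used there; that $X_{\sigma,1}$ suffices was seen in \cite{HNVW}. A term $F_1\in C^{1-}(V;X_0)$ corresponds to $(\rho_j,\beta_j)=(0,\theta)$, and maximal regularity implies $A(u_0)\in\cH(X_1,X_0)$. The converse of the last implication fails, even in $L_q(0,1)$ with $q\ne2$, see \cite{KL}. The only conclusion for which we still use maximal regularity is {\bf (iv)}. Subsection \ref{ss:counter} shows that {\bf (iv)} is false without it.

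\smallskip\noindent
{\bf (b)} Condition {\bf (E)} holds for $X_{\theta,q}$, $1\le q\le\infty$, and for the complex interpolation space of exponent $\theta$. It does not depend on the choice of $A_\#$. In fact, for $A_0\in\cH(X_1,X_0)$ the operators
$$e^{-tA_0}-e^{-tA_\#}=\int_0^te^{-(t-s)A_0}(A_\#-A_0)e^{-sA_\#}\,ds,\quad t\le1,$$
are bounded in $\cB(X_{\theta,\infty},X_{\theta,1})$ by $C\int_0^t(t-s)^{-\theta}s^{\theta-1}ds$, which is a constant.

\smallskip\noindent
{\bf (c)} For $u_1\notin\mathring E$ we prove uniqueness only in the smaller class of Lemma \ref{lem:ex}. The endpoint $E=X_{\theta,\infty}$ cannot be improved. In the example of \cite[Section 2.2]{PSW} this space is $\{x:\sup_k2^{k\theta}|x_k|<\infty\}$, and a nonnegative $x$ admits a solution only if $\limsup_k2^{k\theta}x_k\le1$.

\smallskip\noindent
{\bf (d)} We do not treat time-dependent $A$ and $F$ as in \cite{HNVW}, nor the faster growth of $F$ which \cite{MRW} allows when $F$ maps into a space smaller than $X_0$.
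\end{remarks}

The gap of regularity in \cite{Am93,MRW} serves to make $A(u(t))$ H\"older continuous up to $t=0$. At critical regularity this is lost. What remains is H\"older continuity in the variable $\log t$, with a small constant. In Section 2 we show that the evolution operator then grows at most like $(t/s)^\nu$ with small $\nu$, which the critical time weight can absorb. Section 3 contains the proof of Theorem \ref{main}, a lower bound for the blow-up rate, and the counterexample. Two applications are given in Section 4.

Several tools are borrowed. Weighted supremum norms go back to Fujita and Kato \cite{FK}. Scale invariant H\"older conditions in time are used for fully nonlinear problems with data in $X_1$ by Lunardi \cite[Chapter 8]{Lu}. Our envelopes are a temporal version of Tao's frequency envelopes \cite{Tao}. The uniqueness proof combines a device of Brezis \cite{Br} with estimates of the type used by Haak and Kunstmann \cite{HK}.

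\section{Parabolic equations with slowly varying operators}
In this section we solve a Cauchy problem with initial value zero whose coefficients may be singular at $t=0$. Subsection 2.1 fixes the notation, Subsection 2.2 treats the linear case and Subsection 2.3 the quasilinear one. Constants may depend on $\theta$, $\beta$ and $(X_0,X_1)$, but never on the length $T\in(0,1]$ of the time interval or on the envelopes introduced below.

\subsection{Norms and envelopes}
Set $\alpha=(1-\beta)/2$ and $\nu=\theta/4$. For $0<t\le1$ let
$$\|x\|_t=|x|_1+t^{-1}|x|_0,\qquad [x]_t=t^{-\theta}|x|_0+t^{\beta-\theta}|x|_{\beta,1}.$$
The interpolation inequality and the reiteration theorem give
\begin{align}
|x|_{\sigma,1}&\le C|x|_0^{1-\sigma}|x|_1^\sigma, &&0<\sigma<1,\label{i1}\\
|x|_{\sigma,1}&\le C|x|_{\theta,\infty}^{\frac{1-\sigma}{1-\theta}}|x|_1^{\frac{\sigma-\theta}{1-\theta}}, &&\theta<\sigma<1,\label{i2}\\
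t^{\sigma-\theta}|x|_{\sigma,1}&\le C[x]_t\le Ct^{1-\theta}\|x\|_t, &&0<\sigma\le\beta.\label{i3}
\end{align}
For $\kappa\ge1$, let $\cH_t(\kappa)$ be the set of all $B\in\cB(X_1,X_0)$ such that $|Bx|_0\le\kappa\|x\|_t$, and such that for $\re\lambda\ge1/t$ the operator $\lambda+B:X_1\to X_0$ is bijective with
$$|\lambda||x|_0+|x|_1\le\kappa|(\lambda+B)x|_0.$$
Note that $\cH_t(\kappa)\subset\cH_s(\kappa)$ for $s\le t$. By the generation theorem and a Neumann series, each element of $\cH(X_1,X_0)$ has a neighborhood which is contained in some $\cH_t(\kappa)$.

We call $s,t\in(0,T]$ \emph{adjacent} if $t/2\le s\le t$, and then we always write $h=(t-s)/t$. A function is \emph{classical} if it belongs to $C^1((0,T];X_0)\cap C((0,T];X_1)$. An \emph{envelope} is a bounded function $c:(0,T]\to(0,\infty)$ such that $t^\nu c(t)$ is nondecreasing.

For $g\in C((0,T];X_0)$ and $\gamma\in(0,\alpha]$ we put
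$$|g|_c=\sup_t\frac{t^{1-\theta}|g(t)|_0}{c(t)},\qquad
|g|_{c,\gamma}=|g|_c+\sup_{s<t\ \rm adjacent}\frac{t^{1-\theta}|g(t)-g(s)|_0}{c(t)h^\gamma}.$$
For classical $w$, we let $\|w\|_{c,\gamma}$ be the least constant $C$ such that, for adjacent $s,t$,
\begin{align*}
t^{1-\theta}\big(\|w(t)\|_t+|\dot w(t)|_0\big)&\le Cc(t),\\
t^{1-\theta}\big(\|w(t)-w(s)\|_t+|\dot w(t)-\dot w(s)|_0\big)&\le Cc(t)h^\gamma.
\end{align*}

\subsection{The linear problem}
Consider a family of operators with
\begin{equation}\label{slow}
B(t)\in\cH_t(\kappa),\qquad|(B(t)-B(s))x|_0\le\eta h^\alpha\|x\|_t\quad\text{for adjacent }s,t.
\end{equation}
Such a family need not converge as $t\to0$. The classical facts {\bf (P1)}--{\bf (P3)} used below are stated in the Appendix.

\begin{lemma}\label{lem:U}
For each $\kappa\ge1$ there are $\eta,M>0$ such that any family with \eqref{slow} has an evolution operator $U$ satisfying
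\begin{equation}\label{Uest}
|U(t,s)x|_0+(t-s)|U(t,s)x|_1\le M(t/s)^\nu|x|_0,\quad 0<s<t\le T.
\end{equation}
\end{lemma}

\begin{proof}
Let $M_0=M_0(4\kappa,\alpha)$ be the constant from the Appendix. Choose $N\ge4$ with $N^\nu\ge M_0$, and then set $\eta=1/(4\kappa N^3)$.

{\bf (i)} Fix $b\in(0,T]$. Let $Z_0=X_0$, let $Z_1$ be $X_1$ with the norm $b\|\cdot\|_b$, and put $\tilde B(\sigma)=bB(b\sigma)$ for $\sigma\in[1/N,1]$. For $t\in[b/N,b]$ we have $\|x\|_t\le N\|x\|_b$, and any two points of this interval are joined by at most $N$ adjacent steps. Therefore
$$|\tilde B(\sigma)-\tilde B(\sigma')|_{\cB(Z_1,Z_0)}\le\eta N^3|\sigma-\sigma'|^\alpha=\frac1{4\kappa}|\sigma-\sigma'|^\alpha.$$
As $B(b)\in\cH_b(\kappa)$, the operator $\tilde B(1)$ has norm at most $\kappa$, and
$$|\lambda||x|_{Z_0}+|x|_{Z_1}\le2\kappa|(\lambda+\tilde B(1))x|_{Z_0},\quad\re\lambda\ge1.$$
By a Neumann series, $\tilde B$ satisfies the assumptions of the Appendix with $k=4\kappa$. The resulting evolution operators are consistent for different $b$, by uniqueness. Scaling back in {\bf (P1)}, we obtain
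\begin{equation}\label{Uloc}
|U(t,s)x|_0+(t-s)|U(t,s)x|_1\le M_0|x|_0,\quad t/N\le s<t.
\end{equation}

{\bf (ii)} Let $tN^{-l-1}\le s<tN^{-l}$ with $l\ge1$. Then $U(t/N,s)$ is a product of $l$ factors covered by \eqref{Uloc}, so its norm in $\cB(X_0)$ is at most $M_0^l\le N^{l\nu}\le(t/s)^\nu$. Applying \eqref{Uloc} to $U(t,t/N)$ and using $t-s\le2(t-t/N)$, we get \eqref{Uest} with $M=2M_0$.
\end{proof}

From now on, \eqref{slow} is understood with the number $\eta=\eta(\kappa)$ of Lemma \ref{lem:U}. We write $(S_Bg)(t)=\int_0^tU(t,\tau)g(\tau)\,d\tau$.

\begin{proposition}\label{prop:lin}
There are constants $C_*=C_*(\kappa)\ge1$ and $C_\gamma=C_\gamma(\kappa)$ with the following properties. Suppose \eqref{slow}, let $c$ be an envelope, and let $|g|_c<\infty$.
\begin{enumerate}
\item[{\bf (i)}] The function $w=S_Bg$ satisfies, for adjacent $s,t$,
$$[w(t)]_t\le C_*|g|_c\,c(t),\qquad[w(t)-w(s)]_t\le C_*|g|_c\,c(t)h^\alpha.$$
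\item[{\bf (ii)}] If $|g|_{c,\gamma}<\infty$ for some $\gamma\in(0,\alpha]$, then $w$ is a classical solution of $\dot w+Bw=g$, and $\|w\|_{c,\gamma}\le C_\gamma|g|_{c,\gamma}$.
\item[{\bf (iii)}] Any classical solution $v$ of $\dot v+Bv=g$ with $\sup_tt^{-\theta}|v(t)|_0<\infty$ equals $S_Bg$.
\end{enumerate}
\end{proposition}

\begin{proof}
{\bf (i)} Let $|g|_c=1$, so that $|g(\tau)|_0\le c(t)(t/\tau)^\nu\tau^{\theta-1}$ for $\tau\le t$. By \eqref{Uest} and \eqref{i1},
$$[U(t,\tau)g(\tau)]_t\le Cc(t)\,t^{\beta-\theta}(t-\tau)^{-\beta}(t/\tau)^{2\nu}\tau^{\theta-1}.$$
Since $2\nu<\theta$, the integral over $(0,t)$ is at most $Cc(t)$, and that over $(s,t)$ is at most $Cc(t)h^{1-\beta}$.

For $\tau<s$ let $\xi=(U(t,\tau)-U(s,\tau))x=-\int_s^tB(\sigma)U(\sigma,\tau)x\,d\sigma$. From \eqref{Uest} and $|B(\sigma)y|_0\le\kappa\|y\|_\sigma$ we obtain
$$|\xi|_0\le C(t/\tau)^\nu\min\Big\{1,\frac{t-s}{s-\tau}\Big\}|x|_0,\qquad|\xi|_1\le C\frac{(t/\tau)^\nu}{s-\tau}|x|_0.$$
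We bound the minimum by the power $\alpha$ of its second entry to estimate $|\xi|_0$, and by the power $1/2$ to estimate $|\xi|_{\beta,1}$ through \eqref{i1}. This gives
$$[\xi]_t\le C(t/\tau)^\nu t^{\beta-\theta}(t-s)^\alpha(s-\tau)^{-\alpha-\beta}|x|_0.$$
Take $x=g(\tau)$ and integrate over $(0,s)$. As $\alpha+\beta<1$, the result is at most $Cc(t)h^\alpha$.

{\bf (ii)} Fix $t$ and rescale as in the proof of Lemma \ref{lem:U}, with $b=t$. Put $\tilde w(\sigma)=w(t\sigma)$ and $\tilde g(\sigma)=tg(t\sigma)$ on $J=[1/4,1]$, and let $\tilde U$ be the rescaled evolution operator. Let $\chi$ be smooth, zero near $1/4$, and equal to one on $[1/2,1]$. Multiply the identity $\tilde w(\sigma)=\tilde U(\sigma,\tau)\tilde w(\tau)+\int_\tau^\sigma\tilde U(\sigma,\cdot)\tilde g$ by $\chi'(\tau)$ and integrate in $\tau$. We find
$$\chi(\sigma)\tilde w(\sigma)=\int_{1/4}^\sigma\tilde U(\sigma,\tau)(\chi\tilde g+\chi'\tilde w)(\tau)\,d\tau.$$
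By {\bf (i)}, the norm of $\chi\tilde g+\chi'\tilde w$ in $C^\gamma(J;X_0)$ is at most $Ct^\theta c(t)|g|_{c,\gamma}$. By {\bf (P3)}, $\tilde w$ solves the rescaled equation on $[1/2,1]$, and the same bound holds there for $\tilde w$ in $C^\gamma(Z_1)$ and for $\tilde w'$ in $C^\gamma(Z_0)$. Since $|\cdot|_{Z_1}=t\|\cdot\|_t$ and $\tilde w'=t\dot w$, this is the claim.

{\bf (iii)} Apply {\bf (P2)} on $[\tau,t]$, and note that $|U(t,\tau)v(\tau)|_0\le C(t/\tau)^\nu\tau^\theta\to0$ as $\tau\to0$.
\end{proof}

\subsection{The quasilinear problem}
Next we consider
\begin{equation}\label{sing}
\dot w+B(t,w)w=G(t,w),\quad0<t\le T,\qquad w(0)=0.
\end{equation}
Here $B(t,\cdot)$ and $G(t,\cdot)$ need only be defined on $\BB_t=\{x\in X_{\beta,1}:[x]_t\le r\}$, for some $r>0$. We suppose that there is an envelope $c$ such that, for adjacent $s,t$ and all $x\in\BB_t$, $\bar x\in\BB_s$, $y\in X_1$, the following holds.

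\medskip\noindent
{\bf (C1)} $B(t,x)\in\cH_t(\kappa)$ and $|(B(t,x)-B(s,\bar x))y|_0\le L\big([x-\bar x]_t+c(t)h^\alpha\big)\|y\|_t$.

\medskip\noindent
{\bf (C2)} $t^{1-\theta}|G(t,0)|_0\le c(t)$ and $t^{1-\theta}|G(t,x)-G(s,\bar x)|_0\le\delta[x-\bar x]_t+c(t)h^\alpha$.

\begin{theorem}\label{thm:sing}
There are $\delta_0,C>0$, depending on $\kappa$, and $\eps_0,r_0>0$, depending on $\kappa,L,r$, with the following property. If {\bf (C1)} and {\bf (C2)} hold with $\delta\le\delta_0$ and $\sup c\le\eps_0$, then \eqref{sing} has exactly one classical solution with $t^{1-\theta}\|w(t)\|_t\le r_0$ on $(0,T]$. It satisfies $w(t)\in\BB_t$ and $\|w\|_{c,\alpha}\le C$, and the family $B(t,w(t))$ satisfies \eqref{slow}.
\end{theorem}

\begin{proof}
Let $\delta_0=1/(4C_*)$ and $C=4C_\alpha$. Choose $r_0$ such that $Lr_0\le\delta_0$ and such that $t^{1-\theta}\|x\|_t\le r_0$ implies $x\in\BB_t$; this is possible by \eqref{i3}. Then choose $\eps_0$ with
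$$2C_*\eps_0\le r,\qquad L(2C_*+1)\eps_0\le\eta,\qquad C\eps_0\le r_0.$$
Let $\cM$ be the set of all $v:(0,T]\to X_{\beta,1}$ with
$$[v(t)]_t\le2C_*c(t),\qquad[v(t)-v(s)]_t\le2C_*c(t)h^\alpha\quad\text{for adjacent }s,t.$$
It is complete for the metric $\sup_t[v(t)-\bar v(t)]_t$. For $v\in\cM$, the family $B_v(t)=B(t,v(t))$ satisfies \eqref{slow}, and $g_v(t)=G(t,v(t))$ satisfies $|g_v|_c\le2$ and $|g_v|_{c,\alpha}\le4$. By Proposition \ref{prop:lin}, $\Phi v:=S_{B_v}g_v$ belongs to $\cM$ and is classical with $\|\Phi v\|_{c,\alpha}\le C$. In particular, $t^{1-\theta}\|\Phi v(t)\|_t\le r_0$.

For $v,\bar v\in\cM$ the difference $d=\Phi v-\Phi\bar v$ solves
$$\dot d+B_vd=f:=g_v-g_{\bar v}+(B_{\bar v}-B_v)\Phi\bar v,$$
and $t^{1-\theta}|f(t)|_0\le(\delta+Lr_0)[v(t)-\bar v(t)]_t$. Parts {\bf (iii)} and {\bf (i)} of Proposition \ref{prop:lin}, with the constant envelope, show that $\Phi$ is a contraction with constant $2C_*\delta_0=1/2$. Its fixed point $w$ is a solution with the stated properties.

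If $\bar w$ is another classical solution with $t^{1-\theta}\|\bar w(t)\|_t\le r_0$, then $d=w-\bar w$ solves $\dot d+B_wd=g_w-g_{\bar w}+(B_{\bar w}-B_w)\bar w$. The same estimate gives $\sup_t[d]_t\le\frac12\sup_t[d]_t<\infty$, hence $d=0$.
\end{proof}

\section{Well-posedness in critical spaces}
Throughout this section we assume {\bf (E)} and {\bf (H1)}--{\bf (H3)}. Theorem \ref{main} is proved in Subsections 3.1--3.3.

\subsection{Local existence}
We call a set $W\subset V$ \emph{uniform} if it is bounded in $E$ and meets $X_1$, if $A$ is Lipschitz continuous on $W$, if the estimate in {\bf (H2)} holds on $W$, and if $A(W)\subset\cH_{T_0}(\kappa)$ for some $\kappa$ and $T_0\le1$. Constants may now depend on $W$ and $A_\#$. Put
$$\tau_j=\frac{1-\beta_j}{1-\theta}\in(0,1],\qquad\tau_0=\min_j\tau_j,\qquad\ell(v)=1+|v|_{\beta,1}^{\frac{1-\theta}{\beta-\theta}}.$$
By {\bf (H3)} we have $1+|v|_{\beta,1}^{\rho_j}\le2\ell(v)^{\tau_j}$. So for $v,\bar v\in W\cap X_{\beta,1}$ and $t>0$,
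\begin{equation}\label{F1}
t^{1-\theta}|F(v)-F(\bar v)|_0\le C\sum_j\big(t^{1-\theta}(\ell(v)+\ell(\bar v))\big)^{\tau_j}\,t^{\beta_j-\theta}|v-\bar v|_{Y_j}.
\end{equation}
From \eqref{i2}, \eqref{i3} and {\bf (E)} we get
\begin{equation}\label{Y}
|x|_{Y_j}\le C|x|_E^{\tau_j}|x|_1^{1-\tau_j},\qquad|x|_E+t^{\beta_j-\theta}|x|_{Y_j}\le C[x]_t.
\end{equation}
Moreover,
\begin{equation}\label{F2}
\ell(v)+|F(v)|_0\le C(1+|v|_1),\quad v\in W\cap X_1.
\end{equation}
For $\ell$ this is \eqref{i2}. For $F$ it follows from \eqref{F1} and \eqref{Y} with $t=1$ and a fixed $\bar v\in W\cap X_1$.

Let $K(t,x)=\inf\{|x_0|_0+t|x_1|_1:x=x_0+x_1\}$. For $u_1\in E$ we define
$$z(t)=e^{-tA_\#}u_1,\qquad\psi(t)=t^{-\theta}\big(t+K(t,u_1)\big),\qquad c(t)=\sup_{0<s\le t}(s/t)^\nu\psi(s).$$
Then $c\ge\psi$ is an envelope, and $\sup_{(0,a]}c=\sup_{(0,a]}\psi$. Since $\psi(s)\le2\psi(\sigma)$ for $s/2\le\sigma\le s$, we have $c(t)\le C\int_0^t(\sigma/t)^\nu\psi(\sigma)\,d\sigma/\sigma$. Hardy's inequality yields
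\begin{equation}\label{hardy}
|c|_{L_p((0,a),dt/t)}\le C|\psi|_{L_p((0,a),dt/t)},\quad1\le p<\infty.
\end{equation}
The same holds if the summand $t$ in $\psi$ is omitted. By analyticity of the semigroup, $|z(t)|_1\le Ct^{-1}K(t,u_1)$, and therefore
\begin{equation}\label{z1}
t^{1-\theta}\big(1+|z(t)|_1+|\dot z(t)|_0+t|\dot z(t)|_1+t|\ddot z(t)|_0\big)\le C\psi(t),\quad t\le1.
\end{equation}

\begin{lemma}\label{lem:ex}
Let $W$ be uniform and $R>0$. There are $\eps_1,r_0,C>0$ with the following property. Suppose $u_1\in E$ and $a\le T_0$ are such that
$$\bar B_E(z(t),R)\subset W\quad\text{and}\quad\psi(t)\le\eps_1\qquad\text{for }0<t\le a.$$
Then \eqref{qp} has exactly one classical solution $u=z+w$ on $(0,a]$ with $t^{1-\theta}\|w(t)\|_t\le r_0$. The family $A(u(t))$ satisfies \eqref{slow}, and
\begin{equation}\label{uest}
\|w\|_{c,\alpha}\le C,\quad|w(t)|_E\le\min\{R,Cc(t)\},\quad t^{1-\theta}\big(1+|u(t)|_1+|\dot u(t)|_0\big)\le Cc(t).
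\end{equation}
\end{lemma}

\begin{proof}
Let $r,\eps_1\le1/2$, with $r$ so small that $[x]_t\le r$ implies $|x|_E\le R$. The function $u=z+w$ solves \eqref{qp} if and only if $w$ solves \eqref{sing} with
$$B(t,x)=A(z(t)+x),\qquad G(t,x)=F(z(t)+x)-A(z(t)+x)z(t)-\dot z(t).$$
For adjacent $s,t$ we obtain from \eqref{z1} and \eqref{i3}
\begin{equation}\label{z2}
[z(t)-z(s)]_t+t^{1-\theta}\big(|z(t)-z(s)|_1+|\dot z(t)-\dot z(s)|_0\big)\le C\psi(t)h.
\end{equation}
Let $x\in\BB_t$ and $\bar x\in\BB_s$, and put $v=z(t)+x$, $\bar v=z(s)+\bar x$. Then $v,\bar v\in W$ and
$$[v-\bar v]_t\le[x-\bar x]_t+C\psi(t)h,\qquad t^{1-\theta}(\ell(v)+\ell(\bar v))\le C(\eps_1+r).$$
The second bound follows from \eqref{F2} and \eqref{z1}, applied to $z$, and from $|x|_{\beta,1}\le rt^{\theta-\beta}$, $|\bar x|_{\beta,1}\le rs^{\theta-\beta}$. Now {\bf (C1)} follows from \eqref{Y} and the Lipschitz continuity of $A$. By \eqref{F2} and \eqref{z1} we have $t^{1-\theta}|G(t,0)|_0\le C\psi(t)$. By \eqref{F1}, \eqref{Y}, \eqref{z1} and \eqref{z2},
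$$t^{1-\theta}|G(t,x)-G(s,\bar x)|_0\le C\big((\eps_1+r)^{\tau_0}+\eps_1\big)[v-\bar v]_t+C\psi(t)h.$$
Thus {\bf (C1)} and {\bf (C2)} hold with an envelope $C_0c$ and with $\delta=C(\eps_1+r)^{\tau_0}$, where $L$, $C_0$ and $C$ do not depend on $r$ and $\eps_1$. We first fix $r$, and then $\eps_1$, so small that $\delta\le\delta_0$ and $C_0\eps_1\le\eps_0$. Theorem \ref{thm:sing}, \eqref{Y} and \eqref{z1} give all assertions.
\end{proof}

Now let $u_0$ be as in Theorem \ref{main}. For small $R$ the ball $W=\bar B_E(u_0,3R)$ is uniform. For $x\in\mathring E$ we have
\begin{equation}\label{little}
|e^{-tA_\#}x-x|_E+t^{-\theta}K(t,x)\to0\quad\text{as }t\to0.
\end{equation}
This is clear for $x\in X_1$, and it extends to $\mathring E$ by {\bf (E)}. So we may choose $a$ and $\eps\le1/4$ such that, for all $u_1\in\bar B_E(u_0,2\eps)$ and $t\le a$, we have $|z(t)-u_0|_E\le R$ and $\psi(t)$ is as small as we wish. Lemma \ref{lem:ex} provides the solution $u(\cdot,u_1)$, with values in $\bar B_E(u_0,2R)$.

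If $u_1\in\mathring E$, then $c(t)\to0$ by \eqref{little}, and \eqref{uest} shows $u\in C([0,a];E)$. If $u_1\in X_{\theta,p}$, then $\psi\in L_p(dt/t)$. By \eqref{hardy} and \eqref{uest}, $t^{1-\theta}(|u|_1+|\dot u|_0)\in L_p(dt/t)$, which means $u\in\EE_{1,\mu}(a)$ for $\mu=\theta+1/p$.

\subsection{Dependence on the data}
Let $u=z+w$ and $\bar u=\bar z+\bar w$ be the solutions for $u_1,u_2\in\bar B_E(u_0,2\eps)$, with envelopes $c$ and $\bar c$, and let $D=|u_1-u_2|_E>0$. We put $\zeta=z-\bar z$, $y=w-\bar w$, and introduce the envelopes
$$\hat c=c+\bar c,\qquad c_0(t)=\sup_{0<s\le t}(s/t)^\nu s^{-\theta}K(s,u_1-u_2),\qquad c_D=c_0+D\hat c.$$
We may assume $\hat c\le1$. Then $c_D\le CD$, and $c_D\le2\hat c$ because $c_0\le\hat c$ and $D\le1$.

\medskip\noindent
{\bf Proof of (i).} The difference $d=u-\bar u=\zeta+y$ and the function $y$ solve
\begin{align*}
\dot d+A(u)d&=f_0:=(A(\bar u)-A(u))\bar u+F(u)-F(\bar u),\\
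\dot y+A(u)y&=f:=f_0+(A_\#-A(u))\zeta.
\end{align*}
We have $|\zeta|_E\le CD$ and $t^{1-\theta}|\zeta|_1\le Cc_0$. Hence $t^{\beta_j-\theta}|\zeta|_{Y_j}\le CD^{\tau_j}c_0^{1-\tau_j}$ by \eqref{Y}. Using \eqref{F1}--\eqref{F2} and \eqref{uest}, we obtain
\begin{align*}
t^{1-\theta}(|f_0|_0+|f|_0)&\le Cc_0+C\hat c\,(D+[y]_t)+C\sum_j\hat c^{\,\tau_j}\big(D^{\tau_j}c_0^{1-\tau_j}+[y]_t\big)\\
&\le Cc_D+C\hat c^{\,\tau_0}[y]_t.
\end{align*}
The number $Q=\sup_t[y(t)]_t/c_D(t)$ is finite, since $[y]_t\le C\hat c\le Cc_D/D$. Proposition \ref{prop:lin}{\bf (iii)} and {\bf (i)}, with $B=A(u)$, give
$$Q\le C_*|f|_{c_D}\le C+C(\sup\hat c)^{\tau_0}Q.$$
We take $a$ and $\eps$ so small that the last term is at most $Q/2$. Then
\begin{equation}\label{yest}
[y(t)]_t\le Cc_D(t),\qquad|f_0|_{c_D}+|f|_{c_D}\le C.
\end{equation}
In particular, $|d(t)|_E\le|\zeta(t)|_E+C[y(t)]_t\le CD$. \hfill$\square$

\medskip\noindent
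{\bf Proof of (iii).} It remains to show the H\"older continuity. By \eqref{hardy}, the norms of $\hat c$ and $c_D$ in $L_p((0,a),dt/t)$ are at most $C$ and $CD$, respectively. Since $f=\dot y+A(u)y$, it follows from \eqref{uest} and \eqref{slow} that $|f|_{\hat c,\alpha}\le C$. Together with \eqref{yest}, this yields for adjacent $s,t$ and $\vartheta\in(0,1)$
$$t^{1-\theta}|f(t)-f(s)|_0\le C\min\{c_D(t),\hat c(t)h^\alpha\}\le Cc_\vartheta(t)h^{\vartheta\alpha},\qquad c_\vartheta:=c_D^{1-\vartheta}\hat c^{\,\vartheta}.$$
The function $c_\vartheta$ is an envelope with $c_D\le2c_\vartheta$. So $|f|_{c_\vartheta,\vartheta\alpha}\le C$, and Proposition \ref{prop:lin}{\bf (ii)} gives $t^{1-\theta}(|y|_1+|\dot y|_0)\le C(\vartheta)c_\vartheta$. By H\"older's inequality, $|y|_{\EE_{1,\mu}(a)}\le C(\vartheta)D^{1-\vartheta}$. Finally, $|\zeta|_{\EE_{1,\mu}(a)}\le CD$. \hfill$\square$

\medskip\noindent
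{\bf Proof of (iv).} We have $d\in\EE_{1,\mu}(a)$ and $\dot d+A(u_0)d=f_0+(A(u_0)-A(u))d$. By \eqref{yest}, $|f_0|_{L_{p,\mu}((0,a);X_0)}\le CD$. Maximal regularity carries over to the weighted spaces \cite{PS}, with a constant $M_1$ independent of $a\le1$. We choose $R$ at the outset such that $M_1|A(v)-A(u_0)|_{\cB(X_1,X_0)}\le1/2$ on $W$. Then $|d|_{\EE_{1,\mu}(a)}\le CD$. \hfill$\square$

\subsection{Uniqueness}
We prove the remaining part of Theorem \ref{main}{\bf (ii)} in two steps.

\medskip\noindent
{\bf Step 1.} Let $u_1\in X_1\cap\bar B_E(u_0,2\eps)$ and $u=u(\cdot,u_1)$. We claim that any solution $\tilde u\in C([0,b];V)\cap H^1_p((0,b);X_0)\cap L_p((0,b);X_1)$ with $\tilde u(0)=u_1$ equals $u$.

Here $c(t)\le Ct^{1-\theta}$, so $|u|_1+|\dot u|_0$ is bounded by \eqref{uest}. By \eqref{i1}, $u\in C^{1-\theta}([0,a];E)$. Hence $A(u(\cdot))$ is H\"older continuous on $[0,a]$, and its evolution operator $U$ satisfies {\bf (P1)}, with some constant, and {\bf (P2)} on all of $[0,a]$.

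Suppose $\tilde u=u$ on $[0,t_0]$ for some $t_0\in[0,b)$. On a short interval $I=(t_0,t_1)$ the function $\tilde u$ stays in $W$. For $d=\tilde u-u$ we have
$$d(t)=\int_{t_0}^tU(t,s)f(s)\,ds,\qquad f=\dot d+A(u)d=(A(u)-A(\tilde u))\tilde u+F(\tilde u)-F(u),$$
with $f\in L_p(I;X_0)$. Put $\phi=1+|u|_1+|\tilde u|_1\in L_p(I)$. By \eqref{F1} and \eqref{F2},
\begin{equation}\label{funi}
|f|_0\le C\phi|d|_E+C\sum_j\phi^{\tau_j}|d|_{Y_j}.
\end{equation}
Let $\sigma=1-1/p$. By {\bf (P1)},
$$\lambda^{-\sigma}K(\lambda,d(t))\le C\int_0^{t-t_0}(\xi/\lambda)^\sigma\min\{1,\lambda/\xi\}\;\xi^{1/p}|f(t-\xi)|_0\,\frac{d\xi}\xi.$$
Young's inequality on $((0,\infty),d\xi/\xi)$ gives $|d(t)|_E\le C|d(t)|_{\sigma,p}\le C|f|_{L_p(I;X_0)}$.

If $\beta_j>\theta$, we use $1/p\le1-\theta$, that is, $\beta_j\le1-\tau_j/p$. By {\bf (P1)} and \eqref{i1},
$$|d(t)|_{Y_j}\le C\int_{t_0}^t(t-s)^{\tau_j/p-1}|f(s)|_0\,ds.$$
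The Hardy--Littlewood--Sobolev inequality yields $|d|_{L_{q_j}(I;Y_j)}\le C|f|_{L_p(I;X_0)}$, where $1/q_j=(1-\tau_j)/p$. None of these constants depends on $t_1$. Now \eqref{funi} and H\"older's inequality imply
$$|f|_{L_p(I;X_0)}\le C\Big(|\phi|_{L_p(I)}+\sum_j|\phi|_{L_p(I)}^{\tau_j}\Big)|f|_{L_p(I;X_0)}.$$
So $f=0$ and $d=0$ if $I$ is short enough. The claim follows by continuity.

\medskip\noindent
{\bf Step 2.} Let $u_1\in\mathring E\cap\bar B_E(u_0,\eps)$, and let $\tilde u$ be a solution in the class given in {\bf (ii)}. Choose $s_k\downarrow0$ with $\tilde u(s_k)\in X_1\cap\bar B_E(u_0,2\eps)$. By Step 1,
$$\tilde u(s_k+t)=u(t,\tilde u(s_k)),\quad0\le t\le b-s_k.$$
Letting $k\to\infty$ and using {\bf (i)}, we obtain $\tilde u=u(\cdot,u_1)$. This completes the proof of Theorem \ref{main}. \hfill$\square$

\subsection{Conditional global existence}
Suppose $A(V)\subset\cH(X_1,X_0)$. By Theorem \ref{main}, each $u_1\in V\cap\mathring E$ gives rise to a unique maximal solution $u\in C([0,t_+);V)$ which is classical for $t>0$.

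\begin{corollary}\label{cor:blow}
Suppose $t_+<\infty$. Then the following holds.
\begin{enumerate}
\item[{\bf (i)}] The orbit $u([0,t_+))$ is not relatively compact in $V$.
\item[{\bf (ii)}] If $W=\bigcup_{t<t_+}\bar B_E(u(t),2R)$ is uniform for some $R>0$, then for each $\sigma\in(\theta,1)$
$$\liminf_{t\to t_+}\,(t_+-t)^{\sigma-\theta}|u(t)|_{\sigma,\infty}>0.$$
In particular, $u\notin L_{1/(\sigma-\theta)}((t_+/2,t_+);X_{\sigma,\infty})$.
\end{enumerate}
\end{corollary}

\begin{proof}
{\bf (i)} Otherwise the closure of the orbit is covered by finitely many balls as in Theorem \ref{main}. This gives a common existence time for all its points, a contradiction.

{\bf (ii)} Take $v=u(t_0)$ with $t_0>0$ as a new initial value. Then $\psi(t)\le t^{\sigma-\theta}(1+|v|_{\sigma,\infty})$. By \eqref{z1} and \eqref{i1},
$$|z(t)-v|_E\le C\int_0^t|\dot z(s)|_{\theta,1}\,ds\le C\int_0^t\psi(s)\frac{ds}s\le Ct^{\sigma-\theta}(1+|v|_{\sigma,\infty}).$$
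So Lemma \ref{lem:ex} applies if $a^{\sigma-\theta}(1+|v|_{\sigma,\infty})=\eps_2$, for some small $\eps_2$ independent of $t_0$. Hence $t_+-t_0\ge a$, which gives the assertion.
\end{proof}

\noindent
Part {\bf (ii)} is a lower bound of Leray type. For $\sigma=\mu<1$ it gives a quasilinear counterpart of the Serrin criterion \cite[Theorem 2.4]{PSW}. That result concerns bilinear semilinear equations and needs no bound in $E$. For related criteria under maximal regularity see \cite{AV}.

\subsection{A Counterexample}\label{ss:counter}
We show that the map in Theorem \ref{main}{\bf (iii)} need not be Lipschitz continuous. Let $-\Lambda$ be the generator of the Poisson semigroup in $C(\mathbb T)$, which is analytic, and let $H$ be the Hilbert transform on $\mathbb T$. Choose real trigonometric polynomials $g_k$ of mean zero with $|g_k|_\infty\le1$ and $|Hg_k|_\infty\ge k$. Then choose $\sigma_k>0$ with $\sigma_{k+1}\le\sigma_k/2$ and $\sigma_k|g_k'|_\infty\le1$.

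Define $\Psi:\RR^2\to C(\mathbb T)$ by $\Psi(s,\sigma_k)=\sigma_kg_k(\cdot+s)$. We extend it affinely in $\sigma$ between these points, by zero for $\sigma\le0$, and constantly for $\sigma\ge\sigma_1$. Then $\Psi$ is globally Lipschitz continuous, and Theorem \ref{main} applies to
$$\dot x+\Lambda x=\Psi(s,\sigma),\qquad\dot s=1,\qquad\dot\sigma=0$$
in $X_0=C(\mathbb T)\times\RR^2$, with $X_1={\sf D}(\Lambda)\times\RR^2$. The initial value $0$ leads to $x=0$. The initial value $(0,0,\sigma_k)$ leads to
$$x_k(t)=\sigma_k\big(p_k(\cdot+t)-e^{-t\Lambda}p_k\big),$$
where $p_k$ is the solution of $p_k'+\Lambda p_k=g_k$ with mean zero. Fourier series show that $\Lambda p_k=(g_k+Hg_k)/2$ and $|p_k|_\infty\le C$. Thus
$$|\Lambda x_k(t)|_\infty\ge\sigma_k\big((k-1)/2-C/t\big).$$
Hence $\sigma_k^{-1}|\Lambda x_k|_{L_{p,\mu}((0,a);C(\mathbb T))}\to\infty$, for any $a$, $p$ and $\mu$.

\section{Applications}
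The first example illustrates the freedom in the choice of $E$. In the second one we use Theorem \ref{thm:sing} for initial values at which $A$ is not defined.

\medskip\noindent
{\bf Example 1.} Let $\Omega\subset\RR^n$ be a bounded domain of class $C^2$, and let $\sa\in C^1(\RR)$ be positive with Lipschitz continuous derivative. Consider
\begin{equation}\label{ex1}
\partial_tu-\dv(\sa(u)\nabla u)=|\nabla u|^2\ \text{ in }\Omega,\qquad\partial_\nu u=0\ \text{ on }\partial\Omega.
\end{equation}
Example 2 in \cite[Section 3]{PSW} treats gradient powers larger than two. For the power two, the critical trace space no longer consists of bounded functions.

Let $\max\{1,n/2\}<q<\infty$, $X_0=L_q(\Omega)$ and $X_1=\{u\in H^2_q(\Omega):\partial_\nu u=0\}$. Set $\theta=n/2q$ and $\beta=(1+\theta)/2$. The Gagliardo--Nirenberg inequalities give $X_{\theta,1}\hookrightarrow C(\bar\Omega)$ and $X_{\beta,1}\hookrightarrow H^1_{2q}(\Omega)$. We take
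$$V=E=X_{\theta,p}\cap C(\bar\Omega),\quad1\le p<\infty.$$
The Neumann heat semigroup is strongly continuous on both spaces, so {\bf (E)} holds and $\mathring E=E$. The map $A(u)=-\sa(u)\Delta$ satisfies {\bf (H1)} and has values in $\cH(X_1,X_0)$, see \cite[Theorem 8.2]{DHP}. The map $F(u)=(1+\sa'(u))|\nabla u|^2$ satisfies {\bf (H2)} with $(\rho_1,\beta_1)=(1,\beta)$ and $(\rho_2,\beta_2)=(2,\theta)$. Both pairs give equality in {\bf (H3)}. By Theorem \ref{main}, \eqref{ex1} is locally well-posed in $E$.

\medskip\noindent
{\bf Example 2.} For $u$ with values in $\RR^N$, consider the system
\begin{equation}\label{ex2}
\partial_tu-\dv(\sa(u)\nabla u)=0\ \text{ in }(0,T]\times\RR^n,\qquad u(0)=u_0,
\end{equation}
where $\dv(\sa\nabla u)=\sum_{k,l}\partial_k(\sa_{kl}\partial_lu)$. We assume that the maps $\sa_{kl}:\RR^N\to\RR^{N\times N}$ are bounded, with bounded and Lipschitz continuous derivatives. We also assume normal ellipticity: there is $\lambda_0>0$ such that all eigenvalues of $\sum_{k,l}\sa_{kl}(v)\xi_k\xi_l$ have real part at least $\lambda_0|\xi|^2$, for all $v\in\RR^N$ and $\xi\in\RR^n$. For a tempered distribution $u_0$ let
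$$z(t)=e^{t\Delta}u_0,\qquad\omega(t)=\sup_{0<s\le t}s^{1/2}|\nabla z(s)|_\infty.$$
By $buc^{3/2}$ we denote the closure of $BUC^\infty$ in the H\"older space $C^{3/2}(\RR^n)^N$.

\begin{theorem}\label{thm:vmo}
There are $\eps,r_1,C>0$, depending only on $n$, $N$ and $\sa$, with the following property. If $0<T<\infty$ and $\omega(T)\le\eps$, then \eqref{ex2} has exactly one distributional solution such that $u-z\in C((0,T];buc^{3/2})$, $u(t)\to u_0$ in $\mathcal S'$ as $t\to0$, and
$$t^{1/2}|\nabla u(t)|_\infty+t^{3/4}|\nabla u(t)|_{\dot C^{1/2}}\le r_1,\quad0<t\le T.$$
This solution satisfies
\begin{equation}\label{vmoest}
|u(t)-z(t)|_\infty+t^{1/2}|\nabla u(t)|_\infty+t^{3/4}|\nabla u(t)|_{\dot C^{1/2}}\le C\omega(t).
\end{equation}
\end{theorem}

\begin{proof}
By parabolic scaling we may assume $T=1$. We may also assume that $u_0$ is not constant, so that $\omega$ is an envelope.

{\bf (i)} Let $X_1=buc^{3/2}$, and let $X_0$ be the closure of $BUC^\infty$ in $B^{-1/2}_{\infty\infty}(\RR^n)^N$. With an inhomogeneous Littlewood--Paley decomposition $\Delta_j=\varphi_j(D)$, $j\ge0$, we use the norms $|y|_0=\sup_j2^{-j/2}|\Delta_jy|_\infty$ and $|y|_1=\sup_j2^{3j/2}|\Delta_jy|_\infty$. Then
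$$|y|_\infty\le C|y|_0^{3/4}|y|_1^{1/4},\qquad|\nabla y|_\infty\le C|y|_0^{1/4}|y|_1^{3/4}.$$
We choose $\theta=1/4$ and $\beta=3/4$. The norm $\langle b\rangle_t=|b|_\infty+t^{1/2}|\nabla b|_\infty$ is submultiplicative, and
$$\langle x\rangle_t\le C[x]_t,\qquad|b|_{C^{1/2}}\le Ct^{-1/4}\langle b\rangle_t,\qquad|\nabla y|_\infty\le Ct^{1/4}\|y\|_t.$$
Since $\dv:C^{1/2}\to B^{-1/2}_{\infty\infty}$ is bounded, it follows that
\begin{equation}\label{prod}
|\dv(b\nabla y)|_0\le C\langle b\rangle_t\|y\|_t,\qquad t^{3/4}|\dv(bg)|_0\le Ct^{1/2}\langle b\rangle_t\langle g\rangle_t
\end{equation}
for bounded Lipschitz functions $b,g$ and $y\in X_1$. Both divergences lie in $X_0$, because bounded Lipschitz functions belong to the closure of $BUC^\infty$ in $C^{1/2}$.

{\bf (ii)} We claim that there are $\eta_1$ and $\kappa$ such that $-\dv(b\nabla\,\cdot)\in\cH_t(\kappa)$ whenever $b=\sa(v)$ and $t^{1/2}|\nabla b|_\infty\le\eta_1$. Let $\re\lambda\ge1/t$, $y\in X_1$ and $f=\lambda y-\dv(b\nabla y)$. We freeze the coefficients at the point of evaluation, as in \cite{CHN}. For $x_0\in\RR^n$ and $b_0=b(x_0)$ we have
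$$\lambda y-\dv(b_0\nabla y)=f+\dv((b-b_0)\nabla y).$$
Let $b_0(\xi)$ be the symbol of $-\dv(b_0\nabla\,\cdot)$. Normal ellipticity and Cramer's rule give $|(\lambda+b_0(\xi))^{-1}|\le C(|\lambda|+|\xi|^2)^{-1}$. Hence the kernel $k_j$ of the multiplier $(\lambda+b_0(\xi))^{-1}\varphi_j(\xi)$ satisfies
$$|k_j(x)|+2^{-j}|\nabla k_j(x)|\le C(|\lambda|+4^j)^{-1}2^{jn}(1+2^j|x|)^{-n-2}.$$
Applying this multiplier and evaluating at $x_0$, we find
$$(|\lambda|+4^j)|\Delta_jy(x_0)|\le C2^{j/2}\big(|f|_0+|b|_{\dot C^{1/2}}|\nabla y|_\infty\big).$$
As $|b|_{\dot C^{1/2}}\le C\eta_1^{1/2}t^{-1/4}$, this yields
$$|\lambda||y|_0+|y|_1\le C|f|_0+C\eta_1^{1/2}\big(|\lambda||y|_0+|y|_1\big).$$
For small $\eta_1$ the last term can be absorbed. The same estimate holds uniformly along the segment from $b$ to the coefficients $I$ of the Laplacian. Since $\lambda-\Delta:X_1\to X_0$ is bijective, the method of continuity and \eqref{prod} prove the claim.

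{\bf (iii)} The function $w=u-z$ has to solve \eqref{sing} with
$$B(t,x)y=-\dv\big(\sa(z(t)+x)\nabla y\big),\qquad G(t,x)=\dv\big((\sa(z(t)+x)-I)\nabla z(t)\big).$$
Note that $z(t)$ itself need not be bounded. From $|\nabla^kz(t)|_\infty\le C_kt^{-k/2}\omega(t)$, $k\ge1$, we get for adjacent $s,t$
$$t^{1/2}\langle\nabla z(t)\rangle_t\le C\omega(t),\qquad\langle z(t)-z(s)\rangle_t+t^{1/2}\langle\nabla z(t)-\nabla z(s)\rangle_t\le C\omega(t)h.$$
Let $r,\eps\le1$, and let $v=z(t)+x$, $\bar v=z(s)+\bar x$ with $x\in\BB_t$, $\bar x\in\BB_s$. Then $t^{1/2}|\nabla\sa(v)|_\infty\le C(\eps+r)$ and
$$\langle\sa(v)-\sa(\bar v)\rangle_t\le C\langle v-\bar v\rangle_t\big(1+t^{1/2}|\nabla\bar v|_\infty\big)\le C\big([x-\bar x]_t+\omega(t)h\big).$$
Fix $r$ and restrict $\eps$ such that $C(\eps+r)\le\eta_1$. By {\bf (ii)} and \eqref{prod}, conditions {\bf (C1)} and {\bf (C2)} hold with $c=C\omega$ and $\delta=C\eps$. For small $\eps$, Theorem \ref{thm:sing} gives a solution with $t^{3/4}\|w(t)\|_t\le C\omega(t)$. This implies \eqref{vmoest} and $|w(t)|_0\to0$.

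{\bf (iv)} Let $\tilde u$ be any solution in the stated class, with $r_1\le1$, and put $\tilde w=\tilde u-z$. Then $\partial_t\tilde w=\dv(\sa(\tilde u)\nabla\tilde u-\nabla z)$ is continuous in $X_0$, with norm at most $C(r_1+\eps)t^{-3/4}$. Integration gives $|\tilde w(t)|_0\le C(r_1+\eps)t^{1/4}$. As $|y|_1\le C(|y|_0+|\nabla y|_{C^{1/2}})$, we obtain $t^{3/4}\|\tilde w(t)\|_t\le C(r_1+\eps)$. Choose $r_1$, and then $\eps$, such that this is at most $r_0$ and such that the right-hand side of \eqref{vmoest} is at most $r_1$. Then $\tilde w=w$ by Theorem \ref{thm:sing}.
\end{proof}

\noindent
The number $\omega(\infty)$ is the norm of $u_0$ in $\dot B^0_{\infty\infty}$, and it is at most $C|u_0|_{BMO}$. If it is at most $\eps$, the solution is global, by uniqueness. The space $VMO$ is the closure in $BMO$ of its uniformly continuous elements \cite{Sa}, so $\omega(t)\to0$ for $u_0\in VMO$. Hence \emph{every} $u_0\in VMO(\RR^n)^N$ admits a local solution, and $u(t)\to u_0$ in $BMO$ by \eqref{vmoest}.

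Auscher and Bechtel \cite{AB} solve the scalar equation for bounded data, and they list systems and $VMO$ data as open problems. Theorem \ref{thm:vmo} addresses both, though for coefficients which are smoother than theirs, independent of $(t,x)$, and globally elliptic. Systems with data in $B^{n/q}_{q1}$ are treated in \cite{GM}. Closest to Theorem \ref{thm:vmo} is the work of Chen, Hu and Nguyen \cite[Section 4]{CHN}. It concerns systems for which the Lipschitz class is critical, and there smallness is measured in $B^1_{\infty\infty}$ when the coefficients are bounded and nondegenerate.

\section{Appendix}
We state the classical results of Sobolevskii, Tanabe, and Acquistapace and Terreni in the form used above. See \cite[Chapter II, Sections 1, 4 and 5]{Am95} and \cite[Section 6.1]{Lu}.

Let $Z_1$ be densely embedded in $Z_0$, with $|\cdot|_{Z_0}\le|\cdot|_{Z_1}$. Let $J=[s_0,s_1]$ have length at most one, and let $\gamma\in(0,1)$ and $k\ge1$. Suppose that $B:J\to\cB(Z_1,Z_0)$ satisfies $|B(t)|\le k$ and $|B(t)-B(s)|\le|t-s|^\gamma$. Suppose also that $\lambda+B(t)$ is bijective for $\re\lambda\ge1$, with
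$$|\lambda||x|_{Z_0}+|x|_{Z_1}\le k|(\lambda+B(t))x|_{Z_0}.$$
Then $B$ has a unique parabolic evolution operator $U$. It is strongly continuous in $Z_0$, and $U(t,s)U(s,\tau)=U(t,\tau)$ as well as $\partial_tU(t,s)=-B(t)U(t,s)$ for $t>s$. There is a constant $M_0=M_0(k,\gamma)\ge1$ such that the following holds.

\medskip\noindent
{\bf (P1)} $|U(t,s)x|_{Z_0}+(t-s)|U(t,s)x|_{Z_1}\le M_0|x|_{Z_0}$ for $s<t$.

\medskip\noindent
{\bf (P2)} If $u\in H^1_1(J;Z_0)\cap L_1(J;Z_1)$ and $f=\dot u+Bu$, then
$$u(t)=U(t,s_0)u(s_0)+\int_{s_0}^tU(t,s)f(s)\,ds.$$

\noindent
{\bf (P3)} If $f\in C^\gamma(J;Z_0)$ and $f(s_0)=0$, then $u(t)=\int_{s_0}^tU(t,s)f(s)\,ds$ solves $\dot u+Bu=f$, and
$$|u|_{C^\gamma(J;Z_1)}+|\dot u|_{C^\gamma(J;Z_0)}\le M_0|f|_{C^\gamma(J;Z_0)}.$$

\noindent
Property {\bf (P2)} extends from $u\in C^1(J;Z_1)$ to the stated class by density. We used that $M_0$ does not depend on the spaces $Z_0$ and $Z_1$. This can be read off from the cited proofs. It also follows from the statement itself. Given a sequence of admissible families, extend them constantly to a unit interval and apply the result to their $c_0$-direct sum, which is again admissible with $2k$ in place of $k$.

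\end{document}
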